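\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\overline{M}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Differences over every characteristic]{Effective Divisors on $\M_{0,8}$, Kapranov's Blow-ups, and Differences over Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $n\geq 8$ no two characteristics give the same cone $\Eff(\M_{0,n})$. The same holds for the blow-up of $\PP^N$ along $N+2$ general points and the lines joining them when $N\geq 8$, and over characteristic 0 the pseudoeffective cone of this blow-up is not polyhedral. We then determine, with three exceptions, which stages of Kapranov's construction of $\M_{0,n}$ are Mori Dream Spaces.
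\end{abstract}

\maketitle

\section{Introduction}

The space $\M_{0,n}$ is smooth over $\mathbb{Z}$, and its Picard group and intersection ring are the same over every field \cite{Keel}. Its pseudoeffective cones over different fields therefore lie in one vector space. By semicontinuity, the cone over characteristic $p$ contains the cone over characteristic 0. We ask when these cones differ, and how early in Kapranov's construction of $\M_{0,n}$ the cone becomes complicated.

For $n\leq 6$, boundary and Keel--Vermeire divisors generate the cone \cite{Ver,HT}, and $\M_{0,n}$ is a Mori Dream Space \cite{Cas}. Further extreme divisors for larger $n$ were constructed in \cite{CT13,Opie}. Castravet and Tevelev \cite{CT15} proved that the Cox ring is not finitely generated for large $n$, and their range was enlarged in \cite{GK,HKL}. The cone itself is not polyhedral. This is due to Castravet, Laface, Tevelev, and Ugaglia \cite{CLTU} for $n\geq 10$, to Mullane \cite{Mul} for $n\geq 8$, and to Braun \cite{Bra} for $n=7$.

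Less is known about the role of the characteristic. Doran, Giansiracusa, and Jensen \cite{DGJ} found a class on $\M_{0,7}$ that has a section over characteristic 2 and none over characteristic 0, although its double is effective over both. Dutour Sikiri\'c and Jovinelly \cite{DJ} showed that the closed cone is strictly larger over characteristic 2 for all $n\geq 7$. Their computations on $\M_{0,7}$ detected no change at any odd prime. We show that one more marking is enough to separate all characteristics.

\begin{thm}\label{charThm}
Let $n\geq 8$. The cones $\Eff(\M_{0,n})$ over characteristics $0,2,3,5,7,\ldots$ are pairwise distinct. In particular, for every prime $p$ there is a class in $N^1(\M_{0,n})$ that is effective over characteristic $p$ and lies outside $\Eff(\M_{0,n})$ over characteristic 0.
\end{thm}

The proof also gives a short new proof of Mullane's theorem. It does not address odd primes when $n=7$.

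For $0\leq j\leq N-2$, let $X_{N,j}$ be the iterated blow-up of $\PP^N$ along $N+2$ linearly general points and their spans of dimension at most $j$. By Kapranov \cite{Kap}, $X_{N,N-2}=\M_{0,N+3}$. The first stage $X_{N,0}$ is always a Mori Dream Space \cite{CT06}. At the second stage, \cite{DJ} shows by computer that the effective cone of $X_{4,1}$ is polyhedral and is the same over every field. Both properties fail in higher dimensions.

\begin{thm}\label{linesThm}
Let $N\geq 8$. Over characteristic 0, $\Eff(X_{N,1})$ is not polyhedral. The cones $\Eff(X_{N,1})$ over characteristics $0,2,3,5,7,\ldots$ are pairwise distinct.
\end{thm}

Each $X_{N,j}$ is a Hassett space \cite{Has} in which all weights but one are equal. Call a boundary divisor $\delta_I$ \emph{large} if $I$ and $I^c$ both have at least three elements.

\begin{thm}\label{hassettThm}
Work over characteristic 0. Let $n\geq 8$, let $\A=(a,\ldots,a,b)$, and let $z$ be the last marking. If every large boundary divisor is contracted in $\M_{0,\A}$, then $\M_{0,\A}$ is a Mori Dream Space. Otherwise $\Eff(\M_{0,\A})$ is not polyhedral, except possibly when $n\leq 10$ and the uncontracted large divisors are exactly the $\delta_{zij}$.
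\end{thm}

\begin{cor}\label{towerCor}
Work over characteristic 0, and suppose $(N,j)\neq(5,1),(6,1),(7,1)$. The following are equivalent:
\begin{enumerate}
\item $X_{N,j}$ is a Mori Dream Space;
\item $\Eff(X_{N,j})$ is polyhedral;
\item $j=0$, or $(N,j)$ is $(3,1)$ or $(4,1)$.
\end{enumerate}
\end{cor}

We were not able to decide the three excluded cases.

To prove Theorems \ref{charThm} and \ref{linesThm}, we find rational fibrations whose generic fibers are surfaces carrying a nef divisor $D$ with $D^2=0$. The obstruction to moving $D$ lies in an additive group. It survives in every multiple of $D$ over characteristic 0, while $pD$ moves over characteristic $p$, and $p$ can be read off from the cone near $D$. The surfaces are classical. The first is a blow-up of $\PP^2$ at nine points on three concurrent lines, which is a Halphen surface of index $p$ over characteristic $p$. The second comes from Atiyah's nonsplit bundle on a genus one curve \cite{Ati}, as in Serre's example \cite[Chapter VI]{Har}. The use of a genus one curve that is rigid over characteristic 0, but has a moving multiple over characteristic $p$, follows the elliptic pairs of \cite{CLTU}, which apply to $\M_{0,n}$ for $n\geq 10$. Rational fibrations are also the main tool of \cite{Mul}. The new work here is to locate these surfaces inside such small spaces. No computer calculations are needed.

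Section \ref{Background} fixes notation, and Section \ref{Tests} explains how a generic fiber detects properties of the cone. Sections \ref{Eight} and \ref{Lines} prove Theorems \ref{charThm} and \ref{linesThm}. Section \ref{Hassett} proves Theorem \ref{hassettThm} and Corollary \ref{towerCor}. It is the only section that uses Braun's theorem.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background and Notation}\label{Background}

\subsection{Background}
The base field $k$ is algebraically closed. We write $\delta_I=\delta_{I^c}$ for the boundary divisors of $\M_{0,n}$. They generate the Picard group, with relations independent of $k$ \cite{Keel}. We regard prime divisors on all birational models as valuations of $K=k(M_{0,n})$.

The Hassett space $\M_{0,\A}$ is smooth and projective. The reduction $\M_{0,n}\to\M_{0,\A}$ contracts exactly those $\delta_I$ for which $I$ or $I^c$ has at least three elements and total weight at most 1 \cite{Has}. The space $X_{N,j}$ has $N+2$ markings of weight $\frac{1}{N-j}$ and one marking $z$ of weight 1. Its boundary divisors are the $\delta_I$ with $|I|=2$ and the $\delta_{I\cup\{z\}}$ with $|I|\leq j+1$.

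Several curves and surfaces below are defined over a field $F$ with $k\subset F\subset K$. They are regular, but need not be smooth over $F$. Degrees and intersection numbers are taken over $F$. The Hodge index theorem, Zariski decomposition, and Zariski's lemma on fibers all hold for regular projective surfaces over a field.

\subsection{Notation}
Declare at least three markings to be \emph{fixed}, and call the remaining markings $x_1,\ldots,x_r$ \emph{moving}. Let $K_0$ be the function field of the moduli space of the fixed markings. The fixed markings are then distinct points of $\PP^1(K_0)$, and $K=K_0(x_1,\ldots,x_r)$ is the function field of
$$T=(\PP^1)^r_{K_0}.$$
We use the same letter for a marking and its coordinate.

If $I$ contains at most one fixed marking, let $\Delta_I\subset T$ be the smooth subvariety where the markings in $I$ coincide. The order of vanishing along $\Delta_I$ is the valuation $\delta_I$. Every prime divisor of $T$ is a prime divisor of $\M_{0,n}$: it is either some $\Delta_{ij}=\delta_{ij}$ or a nonboundary divisor.

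\section{Test Curves and Test Surfaces}\label{Tests}

\begin{defn}
Let $X$ be a smooth projective variety over $k$, and let $k\subset F\subset k(X)$ be a subfield. A regular projective curve or surface over $F$ with function field $k(X)$ is a \emph{test curve} or \emph{test surface} for $X$ if each of its prime divisors is a prime divisor of $X$.
\end{defn}

\begin{lem}\label{restrictLem}
Let $S$ be a test surface for $X$. There is a surjection $\rho:N^1(X)\to N^1(S)$ such that $\Eff(S)$ is the closure of $\rho(\Eff(X))$. If $\Eff(X)$ is polyhedral, then so is $\Eff(S)$.
\end{lem}

\begin{proof}
Send a prime divisor of $X$ to itself if it appears on $S$, and to zero otherwise. This preserves principal divisors, and maps the effective divisors of $X$ onto those of $S$. The induced map on Picard groups is restriction to an open subset of $S$ with finite complement. Complete intersection curves avoid that complement and span $N_1(S)$, so the map respects numerical equivalence. Finally, the image of a polyhedral cone is closed and polyhedral.
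\end{proof}

The next lemma produces test curves. Let $G$ be a graph on the markings, with no edge between two fixed markings. Let $g_1,\ldots,g_{r-1}\in K$ be algebraically independent over $K_0$, with divisors on $T$ supported on $\bigcup_{ij\in G}\Delta_{ij}$. Let $C$ be the regular projective curve over $F=K_0(g_1,\ldots,g_{r-1})$ with function field $K$. The moving markings define a morphism $C\to T$. For a closed point $c\in C$, let $m_{ij}(c)$ be the multiplicity at $c$ of the pullback of $\Delta_{ij}$, and put
$$G_c=\{ij\in G: m_{ij}(c)>0\}.$$

\begin{lem}\label{curveLem}
If $G_c$ is empty, then $c$ is a prime divisor of $T$. If $G_c$ is a connected graph with vertex set $I$, and $m_{ij}(c)$ is the same on all its edges, then $c=\delta_I$.
\end{lem}

\begin{proof}
Let $T'=T$ in the first case and $T'=\mathrm{Bl}_{\Delta_I}T$ in the second. Let $\xi$ be the center of $c$ on $T'$. We claim that every $g_l$ is a unit at $\xi$. This is clear in the first case. In the second, local equations for the edges of $G_c$ generate the ideal of $\Delta_I$. They have equal valuations, so at $\xi$ each of them is a local equation for the exceptional divisor. Thus $g_l$ is a unit times a power of that equation. The exponent is zero because $\ord_c g_l=0$.

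The valuation is trivial on $F$, so the residues of the $g_l$ at $\xi$ are algebraically independent over $K_0$. Hence $\xi$ has codimension one, and its local ring is the valuation ring of $c$. In the second case $\xi$ lies on the exceptional divisor, so $c=\delta_I$.
\end{proof}

If such a curve $C$ is a test curve, then the degrees of the $\delta_{ij}$ on $C$ are given by
\begin{equation}\label{pairs}
\deg_C\delta_{ij}=\deg x_i+\deg x_j-\sum_{I\supsetneq\{i,j\}}\deg_C\delta_I .
\end{equation}
Here $x_i$ is moving, $x_j$ is any other marking, a fixed marking has degree 0, and $I$ contains at most one fixed marking. Boundary divisors with at least two fixed markings on each side have degree 0.

Now let $C$ be a test curve for $\M_{0,n-1}$, call the $n$th marking $w$, and let
$$\U=\M_{0,n}\times_{\M_{0,n-1}}C.$$
The local rings of $\U$ are local rings of $\M_{0,n}$, so $\U$ is a test surface for $\M_{0,n}$. It has disjoint sections $\delta_{wi}$. Its reducible fibers lie over the points $\delta_I$ of $C$. Such a fiber has two components: $\delta_{I\cup\{w\}}$, which carries the markings in $I$, and $\delta_I$, which carries the others. Any regular projective surface obtained by contracting curves on $\U$ is again a test surface.

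\begin{rem}\label{uniformRem}
On $\U$ we have $\delta_{wi}^2=-\deg_C\psi_i$, and $\psi_i$ is a fixed combination of boundary divisors. Thus the numbers $\deg_C\delta_I$ determine all intersection numbers of boundary divisors on $\U$. These divisors span $N^1(\U)$, so the same numbers determine the kernel of $N^1(\M_{0,n})\to N^1(\U)$.
\end{rem}

We distinguish cones using a single number. Let $S$ be a regular projective surface over $F$. Let $D$ be a nonzero effective nef divisor with $D^2=0$, and let $\Gamma$ be a prime divisor with $D.\Gamma=0$. Put
$$\varepsilon(D,\Gamma)=\sup\{e\geq 0: D-e\Gamma\in\Eff(S)\}.$$
If $S$ is a test surface for $X$, then by Lemma \ref{restrictLem} this number is determined by $\Eff(X)$, the subspace $\ker\rho$, and lifts of $D$ and $\Gamma$ to $N^1(X)$.

\begin{lem}\label{thresholdLem}
\leavevmode
\begin{enumerate}
\item Suppose no effective $\mathbb{Q}$-divisor numerically equivalent to $D$ contains $\Gamma$. Then $\varepsilon(D,\Gamma)=0$ and $\Eff(S)$ is not polyhedral.
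\item Suppose $S\to\PP^1_F$ has connected fibers, and $\Gamma$ has multiplicity $\mu>0$ in a fiber numerically equivalent to $mD$. Then $\varepsilon(D,\Gamma)=\mu/m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e>0$ be rational, with $D-e\Gamma$ pseudoeffective. Both parts of its Zariski decomposition are orthogonal to $D$. By the Hodge index theorem, the nef part is $cD$ for a rational $c\geq 0$. Hence
\begin{equation}\label{zariski}
D\equiv cD+Z+e\Gamma,\qquad Z\geq 0.
\end{equation}

In case (1) this is impossible, so $\varepsilon(D,\Gamma)=0$. If $\Eff(S)$ were polyhedral, one of its finitely many defining inequalities would be a nef class $\eta$ with $\eta.D=0$ and $\eta.\Gamma>0$. But $\eta$ is then proportional to $D$ by the Hodge index theorem, a contradiction.

In case (2), $Z+e\Gamma$ is vertical and has square zero. By Zariski's lemma it is a nonnegative combination of whole fibers. The fiber containing $\Gamma$ has coefficient at least $e/\mu$, so \eqref{zariski} gives $em/\mu\leq 1$. Conversely, $mD-\mu\Gamma$ is an effective class.
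\end{proof}

\section{Proof of Theorem \ref{charThm}}\label{Eight}

\subsection{A rational test curve}
On $\M_{0,n-1}$, take four moving markings $y_1,y_2,z,v$, and place three of the fixed markings at $0,1,\infty$. Any further fixed markings only enlarge $K_0$. Set
$$\alpha=\frac{y_1y_2}{z},\qquad \beta=\frac{(y_1-1)(y_2-1)}{z-1},\qquad \gamma=\frac{v(y_2-1)}{(v-1)y_2},$$
and let $F=K_0(\alpha,\beta,\gamma)$. Put $\lambda=1/(\alpha-\beta)$ and $b=\alpha\lambda$. Then $b-1=\beta\lambda$ and $F=K_0(b,\beta,\gamma)$. Writing $t=y_1$ and solving, we find
$$y_2=\frac{b(t-1-\beta)}{t-b},\qquad z=\frac{\lambda t(t-1-\beta)}{t-b},\qquad v=\frac{\gamma y_2}{(\gamma-1)y_2+1}.$$
Thus $K=F(t)$, the functions $\alpha,\beta,\gamma$ are algebraically independent over $K_0$, and $C=\PP^1_F$. We also have
$$z-1=\frac{\lambda(t-1)(t-\alpha)}{t-b},\qquad z-t=\frac{(\lambda-1)t(t-1)}{t-b},\qquad y_2-t=-\frac{Q(t)}{t-b},$$
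where $Q(t)=t^2-2bt+b(1+\beta)$. This polynomial is irreducible over $F$, since it is linear in $\beta$.

Let $G$ join each of $y_1,y_2,z$ to each of $0,1,\infty$, and join $v$ to $0$ and $1$. The graph $G_c$ is nonempty at exactly the six points in the left half of the table below. At each of them it is connected, and all its multiplicities are 1. By Lemma \ref{curveLem}, $C$ is a test curve, and these six points are the listed boundary divisors. By \eqref{pairs}, all the numbers $\deg_C\delta_I$ are independent of the characteristic.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{||c|c|c||c|c|c||}
\hline
Point of $C$ & $I$ & $u$ & Point of $C$ & $I$ & $u$\\
\hline\hline
$t=\infty$ & $\{y_1,z,\infty\}$ & $u_0$ & $Q(t)=0$ & $\{y_1,y_2\}$ & $0$\\
$t=b$ & $\{y_2,z,\infty\}$ & $0$ & $t=t_1$ & $\{v,z\}$ & $1$\\
$t=1+\beta$ & $\{y_2,z,v,0\}$ & $1$ & $t=t_\infty$ & $\{v,\infty\}$ & $\infty$\\
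$t=\alpha$ & $\{y_2,z,v,1\}$ & $1$ & & & \\
$t=0$ & $\{y_1,z,0\}$ & $\infty$ & & & \\
$t=1$ & $\{y_1,z,1\}$ & $\infty$ & & & \\
\hline
\end{tabular}
\end{center}

The right half lists three more points $\delta_I$. Here $t_1=\alpha\gamma/(\alpha\gamma-\beta)$. That $v=z$ at $t_1$ follows from
$$\frac{z}{z-1}=\frac{\beta}{\alpha}\cdot\frac{t}{t-1}\cdot\frac{y_2}{y_2-1}.$$
The point $t_\infty$ is the solution of $y_2(t)=1/(1-\gamma)$. Both $t_1$ and $t_\infty$ are nonconstant fractional linear functions of $\gamma$, with
\begin{equation}\label{limits}
t_1|_{\gamma=\infty}=1,\qquad t_\infty|_{\gamma=\infty}=1+\beta.
\end{equation}
In particular they differ from the six points on the left. The columns labelled $u$ are explained next.

\subsection{Nine points on three concurrent lines}
On $\U$, forget all markings except $y_1,z,\infty,w$. This gives a morphism to $\PP^1$, namely
$$u=\frac{w-y_1}{z-y_1}.$$
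The morphism $(t,u):\U\to\PP^1_F\times\PP^1_F$ contracts one component of each reducible fiber, the one carrying at most one of $y_1,z,\infty$. It is therefore the blow-up of one closed point in each of these fibers. The table gives the $u$-coordinate of that point. At $t=\infty$ it is $u_0=-1/(\lambda-1)$, as we see by taking $w=0$.

Blow up $(\infty,u_0)$, and contract the strict transforms of the two rulings through it. The result is $\PP^2_F$, with affine coordinates $t$ and
$$s=\frac{1}{(\lambda-1)u+1}.$$
The sections $u=0,1,\infty$ become the concurrent lines $s=1$, $s=1/\lambda$, and $s=0$. On the section $w=y_2$ we have $u=-Q(t)/((\lambda-1)t(t-1))$. So this section becomes the smooth conic
$$t(t-1)=s\big((2b-1)t-b(1+\beta)\big),$$
which misses the common point of the lines. It meets the first line where $Q(t)=0$, the second at $t=1+\beta$ and $t=\alpha$, and the third at $t=0$ and $t=1$. The three remaining entries of the table are the points
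$$P_0=(b,1),\qquad P_1=(t_1,1/\lambda),\qquad P_\infty=(t_\infty,0)$$
in the coordinates $(t,s)$, one on each line.

\begin{lem}\label{collinearLem}
In every characteristic, $P_0,P_1,P_\infty$ are not collinear.
\end{lem}

\begin{proof}
They are collinear exactly when $(\lambda-1)t_\infty+b-\lambda t_1=0$. By \eqref{limits}, the value of the left side at $\gamma=\infty$ is $2b-2-\beta$. This is nonzero, since $b$ and $\beta$ are algebraically independent.
\end{proof}

Let $S$ be the blow-up of $\PP^2_F$ at $P_0,P_1,P_\infty$ and at the intersection of the conic with the three lines. The total degree of these points is nine. By construction $S$ is a contraction of $\U$, so it is a test surface for $\M_{0,n}$. Let $D$ be the strict transform of the three lines and $\Gamma$ the strict transform of the conic. Then
\begin{equation}\label{lifts}
D=\rho(\delta_{wy_1}+\delta_{wz}+\delta_{w\infty}),\qquad \Gamma=\rho(\delta_{wy_2}).
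\end{equation}
The divisor $D$ has degree zero on each of its components, so it is nef with $D^2=0$. It is disjoint from $\Gamma$.

\begin{prop}\label{halphenProp}
Over characteristic 0, $\varepsilon(D,\Gamma)=0$ and $\Eff(S)$ is not polyhedral. Over characteristic $p$, $\varepsilon(D,\Gamma)=\mu/p$ for an integer $\mu$ with $0<\mu<p$.
\end{prop}

\begin{proof}
Identify $D$ with the plane cubic formed by the lines. The conic cuts out six of the nine points, so
$$\tau:=\OO_D(D)\cong\OO_D(1)(-P_0-P_1-P_\infty).$$
Every section of $\OO_D(1)$ is a linear form, so $\tau$ is nontrivial by Lemma \ref{collinearLem}. The curve $D$ has Kodaira type IV, and line bundles of multidegree zero on it form the additive group of $F$. Hence $\tau$ has infinite order over characteristic 0, and order exactly $p$ over characteristic $p$. Whenever $\tau^m$ is nontrivial, $H^0(\tau^m)=H^1(\tau^m)=0$. We use the sequences
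$$0\to\OO_S((m-1)D)\to\OO_S(mD)\to\tau^m\to 0.$$

Over characteristic 0 they give $h^0(mD)=1$ for all $m\geq 0$. Numerical and linear equivalence agree on $S$, so Lemma \ref{thresholdLem}(1) applies.

Over characteristic $p$, they give $h^0((p-1)D)=1$ and $h^1((p-1)D)=h^1(\OO_S)=0$. Thus $h^0(pD)=2$, and some section of $\OO_S(pD)$ has no zero on $D$. So $|pD|$ defines a morphism $h:S\to\PP^1_F$. Write $h_*\OO_S=\OO\oplus\bigoplus\OO(-a_i)$. Since $h^0(pD)=2$, each $a_i\geq 2$. Since $h^1(\OO_S)=0$, each $a_i\leq 1$. Hence $h_*\OO_S=\OO$, and the fibers are connected.

The curve $\Gamma$ is contracted by $h$ and has $F$-points, so it lies in a member of $|pD|$, with some multiplicity $\mu\geq 1$. By Lemma \ref{thresholdLem}(2), $\varepsilon(D,\Gamma)=\mu/p$. By Lemma \ref{collinearLem}, the class of conics through $P_0,P_1,P_\infty$ is nef on $S$. It has degree 3 on $D$ and degree 4 on $\Gamma$. Therefore $4\mu\leq 3p$.
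\end{proof}

\begin{proof}[Proof of Theorem \ref{charThm}]
The curves contracted by $\U\to S$ are certain boundary divisors, the same in every characteristic, and the strict transform of $\{u=u_0\}$. The class of the latter is $u^*\OO(1)-\delta_{y_1z\infty}$, which is the restriction of a fixed class on $\M_{0,n}$. By Remark \ref{uniformRem}, the kernel of $\rho:N^1(\M_{0,n})\to N^1(S)$ is independent of the characteristic. So are the lifts \eqref{lifts}.

Two characteristics with the same cone $\Eff(\M_{0,n})$ must therefore give the same value of $\varepsilon(D,\Gamma)$. By Proposition \ref{halphenProp}, this value is 0 over characteristic 0 and has denominator exactly $p$ over characteristic $p$. So the cones are pairwise distinct. The cone over characteristic 0 is closed and is contained in the cone over characteristic $p$, which gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{linesThm}}\label{Lines}

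Let $n=N+3\geq 11$. The only large boundary divisors on $X_{N,1}$ are the $\delta_{zij}$, so the surface of Section \ref{Eight} is not available. We use a test curve of genus one instead.

\subsection{A test curve of genus one}
On $\M_{0,n-1}$, take moving markings $y_1,y_2,y_3,z$, and name six of the fixed markings $a_1,a_2,a_3,d_1,d_2,d_3$. In a coordinate where the fixed markings are finite, set
$$c_j=\frac{\prod_{i}(y_i-a_j)}{z-a_j},\qquad g_1=\frac{c_1}{c_3},\qquad g_2=\frac{c_2}{c_3},\qquad g_3=\prod_{i=1}^3\frac{y_i-z}{(z-a_i)(y_i-d_i)}.$$
Each $g_l$ has degree zero in each moving marking. Its divisor is supported on the graph $G$ with edges $y_ia_j$, $za_j$, $y_iz$, and $y_id_i$.

\begin{lem}\label{genusOneLem}
The $g_l$ are algebraically independent over $K_0$. The curve $C$ over $F=K_0(g_1,g_2,g_3)$ is smooth and geometrically connected of genus one, and it is a test curve. On $C$, each $y_i$ has degree 2 and $z$ has degree 6. The large boundary divisors appearing on $C$ are the nine $\delta_{zy_ia_j}$ and the three $\delta_{zy_id_i}$, each of degree 2. Each $B_i:=\delta_{zd_i}$ is a point of $C$ of degree 4.
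\end{lem}

\begin{proof}
Let $T^\circ=T\setminus\bigcup_{ij\in G}\Delta_{ij}$. We compute the geometric generic fiber of $(g_1,g_2,g_3):T^\circ\to\mathbb{G}_m^3$, over an algebraically closed field $\Omega$. The first two equations say that the $c_j$ are proportional to the values at the $a_j$ of a generic quadratic polynomial. Change coordinates so that its roots are $0$ and $\infty$. These equations become $c_1/a_1=c_2/a_2=c_3/a_3$, and $g_3$ is multiplied by a constant depending only on the coordinate change and the fixed markings. The $a_j$ and $d_i$ are finite and nonzero in the new coordinate.

Write $y_i=Y_i/W_i$ and $P(x)=\prod_j(x-a_j)$. The first two equations amount to an identity
\begin{equation}\label{cubic}
\prod_i(W_ix-Y_i)=x(sx-s')+tP(x),\qquad z=s'/s.
\end{equation}
Comparing coefficients gives $t=W_1W_2W_3$ and $Y_1Y_2Y_3=a_1a_2a_3t$. On $T^\circ$ we have $t\neq 0$, since $z$ is not one of the $y_i$. Setting $x=z$ in \eqref{cubic} then gives $g_3=-1/\prod_i(y_i-d_i)$. So the fiber maps to the curve $E\subset(\PP^1)^3_\Omega$ defined by
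$$Y_1Y_2Y_3=a_1a_2a_3\,t,\qquad \prod_i(Y_i-d_iW_i)=\beta t,$$
where $t=W_1W_2W_3$ and $\beta$ is transcendental over the field generated by the $a_j$ and $d_i$.

\emph{Smoothness.} Where $t\neq 0$, the Jacobian matrix drops rank only if $d_1/y_1=d_2/y_2=d_3/y_3$. With the first equation this has finitely many solutions, and these do not satisfy the second because $\beta$ is transcendental. Where $t=0$, the curve has six points, given by $(y_i,y_j,y_l)=(d_i,0,\infty)$ with $\{i,j,l\}=\{1,2,3\}$. At $(d_1,0,\infty)$ the two equations have differentials
$$d_1\,dy_2-a_1a_2a_3\,d(1/y_3),\qquad -d_2\,dy_1-\beta\,d(1/y_3).$$
So $E$ is smooth there, and $t$ has a simple zero. The other five points are symmetric. As a complete intersection of two divisors of type $(1,1,1)$, $E$ is connected of genus one, and each $y_i$ has degree 2.

\emph{Divisors.} On $E$, the identity \eqref{cubic} defines sections $s,s'$ of $\OO(1,1,1)$. At a common zero, $(y_1,y_2,y_3)$ would be a permutation of $(a_1,a_2,a_3)$, which is impossible since $\beta$ is transcendental. So $z=s'/s$ has degree 6. Write $D_i(x)$ for the divisor $y_i^*(x)$. The six points above give
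$$\dv t=\sum_iD_i(d_i)=D_l(d_l)+D_l(0)+D_l(\infty)\qquad(l=1,2,3).$$
Evaluating the homogeneous form of \eqref{cubic} at $x=a_j$ and at $x=y_i$, we obtain
\begin{equation}\label{divisors}
z^*(a_j)=\sum_iD_i(a_j),\qquad \{z=y_i\}=D_i(d_i)+\sum_jD_i(a_j).
\end{equation}
In particular the generic fiber is isomorphic to a dense open subset of $E$. So the $g_l$ are algebraically independent. The closure of the image of the generic fiber in $(\PP^1)^3_F$ becomes $E$ over $\Omega$. It is therefore smooth, and equals $C$.

The twelve divisors $D_i(a_j)$ and $D_i(d_i)$ are pairwise disjoint. Indeed, $z=x$ on each such $D_i(x)$ by \eqref{divisors}, and $y_i=y_l=a_j$ with $i\neq l$ is excluded because $\beta$ is transcendental. By \eqref{divisors}, $G_c$ is a triangle at points of $D_i(a_j)$, is the path $z,y_i,d_i$ at points of $D_i(d_i)$, and is empty elsewhere. In each case its multiplicities agree. Lemma \ref{curveLem} shows that $C$ is a test curve and that these twelve divisors are the $\delta_{zy_ix}$. Finally, \eqref{pairs} gives $\deg_C\delta_{zd_i}=6-2=4$.
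\end{proof}

We keep the coordinates of this proof when working over $\Omega$. Put $B=B_1+B_2+B_3$. Since $z^*(d_i)=B_i+D_i(d_i)$ and $\dv s=z^*(\infty)$, the function
\begin{equation}\label{function}
f=\frac{s}{t}\prod_i(z-d_i)\quad\text{has}\quad \dv f=B-2z^*(\infty).
\end{equation}

\subsection{A nonsplit ruled surface}
The surface $\U$ is a blow-up of $C\times\PP^1$, where the second coordinate is $w$. Over $B_i$, the point blown up is $w=d_i$, which lies on the graph of $z$. Let $R\to C$ be the $\PP^1$-bundle obtained from $C\times\PP^1$ by elementary transformations at these three points. Its fiber over $B_i$ is $\delta_{zd_iw}$. Let $\sigma\subset R$ be the strict transform of the graph of $z$. Its normal bundle is $z^*\OO(2)(-B)$, which is trivial by \eqref{function}.

\begin{lem}\label{residueLem}
Let $Z$ be a smooth projective curve over $\Omega$, and let $Z\to R_\Omega\setminus\sigma$ be a morphism such that $Z\to E$ is finite of degree $m$. Then $m=0$ in $\Omega$.
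\end{lem}

\begin{proof}
View $w$ as a function on $Z$. Near $B$, the fiber coordinate on $R$ is $(w-z)/f$, and $\sigma$ is its zero locus. So the hypothesis says that the divisor $\{w=z\}$ on $Z$ is at most the pullback of $B$.

Put $L_i=y_i/(y_i-d_i)$. By adjunction, $\omega=dy_1/(y_1(L_2-L_3))$ is a regular differential on $E$. On $Z$, consider
$$\theta=\left(\frac{1}{z-d_1}-\frac{1}{z-w}\right)f\omega=\frac{(d_1-w)f}{(z-d_1)(z-w)}\,\omega.$$
At a pole of $z$, the function $w$ is finite, so $\theta$ is regular by \eqref{function} and the second expression. Where $z$ is finite, $f/(z-w)$ is regular by hypothesis, and $f/(z-d_1)$ has poles only over the two points of $D_1(d_1)$. The residue theorem on $Z$ therefore gives $m\varrho=0$, where $\varrho$ is the sum of the residues of
$$\frac{f\omega}{z-d_1}=(z-d_2)(z-d_3)\frac{s}{t}\,\omega$$
at these two points of $E$.

By \eqref{cubic}, $s/t=\sum a_j-\sum y_i$. Using $\prod_i(y_i-d_i)=\beta$, we find the leading terms
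$$\omega\sim-\frac{dy_1}{d_1},\quad \frac st\sim\frac{\beta}{d_2(y_1-d_1)}\quad\text{at }(d_1,0,\infty),$$
$$\omega\sim\frac{dy_1}{d_1},\quad \frac st\sim\frac{\beta}{d_3(y_1-d_1)}\quad\text{at }(d_1,\infty,0).$$
Hence
$$\varrho=\frac{\beta(d_1-d_2)(d_1-d_3)(d_2-d_3)}{d_1d_2d_3}\neq 0.\qedhere$$
\end{proof}

Let $o\in R$ be the point to which the old fiber $\delta_{zd_1}$ is contracted. It has degree 4 and does not lie on $\sigma$. Let $S=\mathrm{Bl}_oR$, with exceptional curve $\Gamma=\delta_{zd_1}$.

The surface $S$ is a contraction of $\U$. The only large boundary divisors on it are the $\delta_{zy_ia_j}$, the $\delta_{zy_id_i}$, and the $\delta_{zd_iw}$. These are the exceptional divisors over fifteen of the lines in $\PP^N$. Therefore \emph{$S$ is a test surface for $X_{N,1}$}. The curve $\sigma=\delta_{wz}$ is nef on $S$, has square zero, and is disjoint from $\Gamma$.

\begin{prop}\label{atiyahProp}
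Over characteristic 0, $\varepsilon(\sigma,\Gamma)=0$ and $\Eff(S)$ is not polyhedral. Over characteristic $p$, $\varepsilon(\sigma,\Gamma)$ is one of $\frac1p,\frac1{2p},\frac1{4p}$.
\end{prop}

\begin{proof}
Over characteristic 0, suppose an effective $\mathbb{Q}$-divisor numerically equivalent to $\sigma$ contains $\Gamma$. Remove from it any multiple of $\sigma$ that it contains. What remains is nonzero, so its class is a positive multiple of $\sigma$. It is then disjoint from $\sigma$ and has a component dominating $C$. This contradicts Lemma \ref{residueLem}, so Lemma \ref{thresholdLem}(1) applies.

Now work over characteristic $p$. Since $\sigma$ has trivial normal bundle, $R\setminus\sigma$ is a torsor under $\OO_C$. Choose fiber coordinates $x_i$ over an affine cover of $C$, with $x_i-x_j=e_{ij}$. The class of $(e_{ij})$ in the one-dimensional space $H^1(C,\OO_C)$ is nonzero, by Lemma \ref{residueLem} with $m=1$. So there are $c\in F$ and regular functions $\phi_i$ with $e_{ij}^p-ce_{ij}=\phi_j-\phi_i$. The functions
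$$h=x_i^p-cx_i+\phi_i$$
glue to a morphism $h:R\to\PP^1_F$ with $h^*(\infty)=p\sigma$.

We claim $h$ is smooth off $\sigma$. This is clear if $c\neq 0$. If $c=0$, the $d\phi_i$ glue to a regular differential on $C$. Were it zero, $h$ would be a $p$th power over $\Omega$, and the zero locus of its $p$th root would be a section disjoint from $\sigma$. So it is nonzero. As $C$ has genus one it vanishes nowhere, which proves the claim.

A finite geometric fiber of $h$ has degree $p$ over $E$. Each of its components has degree divisible by $p$ by Lemma \ref{residueLem}, so it is irreducible. The closed point $h(o)$ has degree $e$ dividing 4. The fiber over it has class $ep\sigma$ and is regular at $o$, so its pullback to $S$ contains $\Gamma$ with multiplicity one. By Lemma \ref{thresholdLem}(2), $\varepsilon(\sigma,\Gamma)=1/(ep)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linesThm}]
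The first assertion follows from Proposition \ref{atiyahProp} and Lemma \ref{restrictLem}.

By Lemma \ref{genusOneLem} and \eqref{pairs}, the numbers $\deg_C\delta_I$ do not depend on the characteristic. The map $\U\to S$ contracts the same boundary divisors in every characteristic. By Remark \ref{uniformRem}, the kernel of $N^1(X_{N,1})\to N^1(S)$ is independent of the characteristic. So are the lifts $\delta_{wz}$ and $\delta_{zd_1}$ of $\sigma$ and $\Gamma$. The sets $\{p,2p,4p\}$ are disjoint for distinct primes $p$. Hence $\varepsilon(\sigma,\Gamma)$, and with it $\Eff(X_{N,1})$, determines the characteristic.
\end{proof}

\section{Proof of Theorem \ref{hassettThm} and Corollary \ref{towerCor}}\label{Hassett}

In this section the characteristic is 0. We use the following known results:
\begin{itemize}
\item $X_{N,0}$ has a finitely generated Cox ring \cite{CT06};
\item $X_{3,1}=\M_{0,6}$ has a finitely generated Cox ring \cite{Cas};
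\item the pseudoeffective cone of $X_{4,2}=\M_{0,7}$ is not polyhedral \cite[Theorem 1]{Bra}.
\end{itemize}
The next lemma adapts the idea behind Castravet and Tevelev's passage from $\mathrm{Bl}_e\overline{LM}_{n+1}$ to $\M_{0,n}$ \cite{CT15}.

\begin{lem}\label{forgetLem}
Let $X=\M_{0,\A}$ be a Hassett space in which no $\delta_{ij}$ is contracted, and let $J$ be a set of at least four markings. Suppose every boundary divisor of $\M_{0,J}$ has the form $\delta_{I\cap J}$ for some $\delta_I$ not contracted in $X$. If $\Eff(X)$ is polyhedral, then so is $\Eff(\M_{0,J})$.
\end{lem}

\begin{proof}
Let $\pi^*:N^1(\M_{0,J})\to N^1(X)$ be pullback to $\M_{0,n}$ followed by pushforward. It preserves pseudoeffectivity. It suffices to show that $D$ is pseudoeffective whenever $\pi^*D$ is.

Write $D$ as a combination of boundary divisors. Let $\partial$ and $\partial_J$ be the total boundaries of $X$ and $\M_{0,J}$. The divisor $\partial$ is big. So for each $\epsilon>0$ there are an integer $m>1/\epsilon$ and a function $g\neq 0$ with
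$$\dv g+m(\pi^*D+\epsilon\partial)\geq 0.$$
Below, implied constants are independent of $m$ and $\epsilon$.

Place three markings of $J$ at $0,1,\infty$, and let $x_j$, for $j\notin J$, be the forgotten markings. Multiply $g$ by $(x_j-x_l)^{\lceil m\epsilon\rceil}$ for all $j\notin J$ and all markings $l\neq j,\infty$. The result is a polynomial in the $x_j$ over $k(M_{0,J})$. The bounds along the $\delta_{j\infty}$ show that its degree is $O(m\epsilon)$. This multiplication changes orders along boundary divisors by $O(m\epsilon)$. Let $g_0$ be the lexicographically leading coefficient of the polynomial. It is regular on $M_{0,J}$.

Consider a boundary divisor $\delta_{I\cap J}$ with $\delta_I$ not contracted. At the generic point of $\delta_I$, the forgotten markings are independent generic points on the two components of the curve. So the valuation $\delta_I$ is the Gauss extension of $\delta_{I\cap J}$ in variables $(x_j-b_j)/t_j$, for certain fixed $b_j,t_j\in k(M_{0,J})$. Translation does not change the leading coefficient, and rescaling changes its order by $O(m\epsilon)$. Thus
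$$\ord_{\delta_{I\cap J}}g_0\geq\ord_{\delta_I}g-O(m\epsilon).$$
The coefficient of $\delta_I$ in $\pi^*D$ equals that of $\delta_{I\cap J}$ in $D$. Hence $\dv g_0+mD+O(m\epsilon)\partial_J\geq 0$. Dividing by $m$ and letting $\epsilon\to 0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hassettThm}]
Let $X=\M_{0,\A}$. If all large divisors are contracted, every prime divisor of $X$ is a prime divisor of $X_{n-3,0}$. The Cox ring of $X$ is then a quotient of that of $X_{n-3,0}$, so it is finitely generated.

Otherwise some large $\delta_{I\cup\{z\}}$, with $z\notin I$, is not contracted. Put $u=|I|$ and $u'=n-1-u$, so that $u\geq 2$ and $u'\geq 3$. Since $u'a>1$, no $\delta_{ij}$ is contracted. By symmetry, $\delta_{I'\cup\{z\}}$ is uncontracted whenever $|I'|=u$.

If $u=2$ is the only value that occurs, then $X$ and $X_{n-3,1}$ have the same prime divisors. Theorem \ref{linesThm} applies when $n\geq 11$.

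Suppose instead that $u\geq 3$. Since $u+u'\geq 7$, one of $u,u'$ is at least 4. Let $J$ consist of seven markings other than $z$. Every partition of $J$ into parts of sizes 3 and 4 extends to a partition of the first $n-1$ markings into parts of sizes $u$ and $u'$. So Lemma \ref{forgetLem} applies. By Braun's theorem, $\Eff(X)$ is not polyhedral.
\end{proof}

It remains to treat the space whose effective cone is computed in \cite{DJ}. We do not use that computation.

\begin{prop}\label{fourProp}
$X_{4,1}$ is a Mori Dream Space.
\end{prop}

\begin{proof}
Write classes as $dH-\sum m_iE_i-\sum m_{ij}E_{ij}$, where $E_i$ and $E_{ij}$ lie over the 6 points and the 15 lines. Put $\ell=6d-\sum m_{ij}$.

Let $3\Theta$ be the sum of the $E_i$ and the strict transforms of the 15 hyperplanes spanned by four of the points. Then
$$3\Theta\sim 15H-9\sum E_i-6\sum E_{ij}=-3K.$$
The pullback of $K+\Theta$ to $\M_{0,7}$ is $K+\frac13\sum\delta_{ij}$, so $(X_{4,1},\Theta)$ is klt. The 21 components of $\Theta$ lie in $\ker\ell$. They are linearly independent, because the disjointness matrix on pairs in a set of six elements has eigenvalues $6,-3,1$. So they span $\ker\ell$.

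Let $Z\subset\PP^4$ be an irreducible hypersurface other than the 15 hyperplanes. Its class has $0\leq m_i,m_{ij}\leq d$. Consider the hyperplane spanned by the points other than the $i$th and $j$th. We may take these four points to be its coordinate points, and its intersection with the line $ij$ to be $(1:1:1:1)$. Let $s_1,s_2,s_3$ be general automorphisms of $\PP^1$ fixing $1$ and $-1$. The cubics
$$(s_1s_2s_3:s_1:s_2:s_3)$$
sweep out this hyperplane, so a general one is not contained in $Z$. Each passes twice through $(1:1:1:1)$, and meets the six coordinate lines at the zeros and poles of the $s_l$. Hence
$$3d\geq 2m_{ij}+\sum_{\{i',j'\}\cap\{i,j\}=\emptyset}m_{i'j'}.$$
Summing over the 15 hyperplanes gives $45d\geq 8\sum m_{ij}$, that is, $\ell\geq\frac38d$.

Thus all nonboundary prime divisors lie in the rational polyhedral cone $\mathfrak{C}$ defined by $0\leq m_i,m_{ij}\leq d$ and $\ell\geq\frac38d$. The function $\ell$ is positive on $\mathfrak{C}\setminus\{0\}$. Fix an effective ample divisor $A$. After scaling, each generator of $\mathfrak{C}$ is $\mathbb{Q}$-linearly equivalent to $A+G_l$, with $G_l$ supported on $\Theta$. For small rational $\epsilon>0$,
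$$\epsilon(A+G_l)\sim_{\mathbb{Q}}K+\epsilon A+(\Theta+\epsilon G_l),$$
where $\Theta+\epsilon G_l\geq 0$ and the boundary on the right is klt. By \cite[Corollary 1.1.9]{BCHM}, the multigraded section ring of finitely many klt adjoint divisors, whose boundaries contain a common ample divisor, is finitely generated. It follows that the part of the Cox ring with degrees in $\mathfrak{C}$ is finitely generated. This part and the equations of the boundary divisors generate the whole Cox ring.
\end{proof}

\begin{proof}[Proof of Corollary \ref{towerCor}]
The implication (1)$\Rightarrow$(2) holds in general. The implication (3)$\Rightarrow$(1) follows from \cite{CT06}, \cite{Cas}, and Proposition \ref{fourProp}. Suppose (3) fails. Then either $(N,j)=(4,2)$, where Braun's theorem applies, or $N\geq 5$ and $j\geq 1$. In the latter case $X_{N,j}$ has an uncontracted large divisor, and Theorem \ref{hassettThm} shows that (2) fails outside the three excluded cases.
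\end{proof}

\end{document}
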